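# Andrews' general Rogers–Ramanujan theorem without the restriction k ≥ λ

Claude

*Autonomous unpublished manuscript*

**Abstract.** In 1974 Andrews proved an identity $A_{\lambda,k,a}(n)=B_{\lambda,k,a}(n)$ for $k\ge\lambda$ that contains the partition theorems of Rogers–Ramanujan, Schur, Gordon and Göllnitz–Gordon. He asked whether the difference conditions can be modified to allow $k<\lambda$. We answer this for all $\lambda/2<a\le k$, with one local system of conditions that reduces to his when $k\ge\lambda$. The proof is a bijective reduction to the classical cases $\lambda=0,1$. We also obtain a multivariate refinement and an Alladi–Schur theorem for every odd modulus.

## 1. Introduction

Throughout, $\lambda\ge0$, $k$ and $a$ are integers with $\lambda/2<a\le k$, and
$$p=\lambda+1,\qquad h=\lfloor\lambda/2\rfloor .$$
A partition $\pi=(\pi_1\ge\pi_2\ge\cdots)$ is *$p$-strict* if only multiples of $p$ may be repeated. We write $N[s,t]$ and $N(s,t)$ for the number of its parts in the closed and the open interval.

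Let $\mathcal B_{\lambda,k,a}$ be the set of $p$-strict partitions such that

- **(B1)** $\pi_i-\pi_{i+k-1}\ge p$, with strict inequality if $p\mid\pi_i$;
- **(B2)** $N[1,p]\le a-1$, and $N[j,p-j]\le a-j$ for $1\le j\le p/2$.

Let $B_{\lambda,k,a}(n)$ count those of size $n$. Andrews' function $A_{\lambda,k,a}(n)$ counts partitions with congruence conditions. With $M=(2k-\lambda+1)p$ and $P=(a-\lambda/2)p$, it is given by
$$\sum_{n\ge0}A_{\lambda,k,a}(n)q^n=\frac{(q^P,q^{M-P},q^M;q^M)_\infty}{(q^p;q^p)_\infty}\prod_{p\nmid j}(1+q^j).\tag{1}$$

### Previous results

Andrews proved $A_{\lambda,k,a}(n)=B_{\lambda,k,a}(n)$ for $k\ge2\lambda-1$ in [3], and for $k\ge\lambda$ in his memoir [4]. The case $\lambda=0$ is Gordon's theorem [8], and $\lambda=1$ is the Andrews–Göllnitz–Gordon theorem [2]. The case $(\lambda,k,a)=(2,2,2)$ is Schur's theorem, whose Alladi–Schur form was recently treated bijectively by Alamoudi [1]. Kim [9] proved Bressoud's conjectured extension of Andrews' identity to other symmetric sets of residues, for $k\ge a\ge\lambda$.

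The identity does not extend as it stands to $k<\lambda$. Andrews [4] asked whether the conditions defining $\mathcal B_{\lambda,k,a}$ can be modified to cover this range; see also [11, §1]. The following cases have been answered.

- $(3,2,2)$ is due to Schur.
- $(4,3,3)$ was conjectured in [4] and proved by Andrews, Bessenrodt and Olsson [5].
- $(5,3,3)$ is due to Padmavathamma, Ruby Salestina and Sudarshan, and was refined in [11].
- $(2h,h+1,h+1)$ was settled for all $h$ by Tsuchioka and Watanabe [12], using perfect crystals. For $h\ge3$ their sets are not closed under deleting parts.

All of these have the smallest possible value $k=h+1$. To our knowledge, no case with $h+1<k<\lambda$ was known.

### New results

The *colour* of a part not divisible by $p$ is its distance to the nearest multiple of $p$. A *colouring* of a $p$-strict partition assigns a colour in $\{1,\dots,h+1\}$ to each part divisible by $p$. Equal parts may receive different colours. Put

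- $I_m(i)=$ the number of parts in $[mp-i,\,mp+i]$ of colour at most $i$;
- $O_m(j)=$ the number of parts in $[mp,\,(m+1)p]$ of colour greater than $j$.

**Definition.** A $p$-strict partition is *admissible* if it has a colouring such that, for all $m\ge1$ and $0\le i\le j\le h$,
$$I_m(i)+\max\{O_{m-1}(j),O_m(j)\}\le k-1-(j-i),\qquad O_0(j)\le a-1-j.\tag{2}$$
Let $\mathcal B^0_{\lambda,k,a}$ be the set of admissible partitions, and let $B^0_{\lambda,k,a}(n)$ count those of size $n$.

Lemma 5 below tests admissibility by an explicit recursion, with no search over colourings.

**Theorem 1.** *Let $\lambda\ge0$ and $\lambda/2<a\le k$.*

(a) *$A_{\lambda,k,a}(n)=B^0_{\lambda,k,a}(n)$ for all $n$.*

(b) *$\mathcal B^0_{\lambda,k,a}\subseteq\mathcal B_{\lambda,k,a}$, with equality if $k\ge\lambda$.*

(c) *$\mathcal B^0_{\lambda,k,a}$ is closed under deleting parts. It is obtained from the $p$-strict partitions by forbidding finitely many subpartitions together with their translates by multiples of $p$, and, if $a<k$, finitely many further subpartitions.*

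In Section 5 we show that the definition gives exactly the known conditions for $(3,2,2)$, $(4,3,3)$ and $(5,3,3)$. We also show that the new case $(5,4,4)$ reads as follows.

> $A_{5,4,4}(n)$ is the number of partitions of $n$ in $\mathcal B_{5,4,4}$ such that, for every $m$:
> 1. $6m+2$, $6m+3$, $6m+4$ are not all parts;
> 2. if $6m-1$ and $6m+1$ are both parts, then neither $6m-3$ nor $6m+3$ is a part;
> 3. if $N[6m-1,6m+7]=5$, then none of $6m-3$, $6m+3$, $6m+9$ is a part.

Theorem 1(a) follows from a finer statement. Let $f_m$ be the multiplicity of $mp$. Let $\psi_m$ be the multiplicity of $(m+\frac12)p$, which is $0$ if $p$ is odd. Call these parts the *core*. Let $\mathcal C$ be the set of $p$-strict partitions with
$$\psi_0+f_1\le a-1-h,\qquad f_m+\psi_m+f_{m+1}\le k-1-h\quad(m\ge1).\tag{3}$$
These conditions restrict only the core. We use the following statistics:

- $c_i$, for $1\le i\le h$, is the number of parts $\equiv i$ minus the number of parts $\equiv-i\pmod p$;
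- $\psi=\sum_m\psi_m$;
- $\ell$ is the number of parts, with multiples of $p$ counted twice.

**Theorem 2.** *The statistics $(|\pi|,c_1,\dots,c_h,\psi,\ell)$ have the same joint distribution on $\mathcal B^0_{\lambda,k,a}$ and on $\mathcal C$. There is an explicit bijection between these sets that preserves $|\pi|,c_1,\dots,c_h$ and $\psi$.*

This contains Gleissberg's refinement of Schur's theorem and the refinement in [11]. Relabelling the residues gives the same result for any symmetric set of residues, which extends Kim's theorem to the full range $\lambda/2<a\le k$. We do not treat Bressoud's companion family with parity conditions.

**Theorem 3.** *Let $p=2h+1\ge3$. Put $U_0(d)=0$ and, for $m\ge1$,*
$$U_m(d)=\max\Big\{0,\ \max_{d\le j\le h}\big(N[mp-j,mp+j]-j\big)\Big\}.$$
*The number of partitions of $n$ into odd parts, each occurring fewer than $p$ times, equals the number of partitions of $n$ into distinct parts such that*
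$$U_m(d)+N\big(mp+d,(m+1)p-d\big)+U_{m+1}(d)\le h-d\qquad(m\ge0,\ 0\le d\le h).\tag{4}$$

For $p=3$ this is the Alladi–Schur theorem. For $p=5$ the set is the one proposed by Bessenrodt, Morris and Olsson [7] for labelling modular spin characters. A set of partitions into distinct parts with the same cardinality is constructed for every odd $p$ in [12]. The new feature here is that (4) is a system of linear inequalities in the multiplicities.

**Method.** We construct $h+1$ involutions on $\mathcal B^0_{\lambda,k,a}$ that act on $(c_1,\dots,c_h)$ as affine reflections. Composing them makes all the $c_i$ large, and then $\mathcal B^0_{\lambda,k,a}$ and $\mathcal C$ coincide. The involutions adapt those of Bender–Knuth [6] and Lascoux–Schützenberger [10]. Affine symmetry also underlies [12]. The only partition identities we quote are Euler's theorem and the cases $\lambda=0,1$ of Andrews' identity.

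If $h=0$, then $\mathcal B^0_{\lambda,k,a}=\mathcal B_{\lambda,k,a}=\mathcal C$, and Theorems 1 and 2 reduce to [8] and [2]. So we assume $h\ge1$, and we usually omit the subscripts $\lambda,k,a$.

## 2. Certificates of admissibility

Put $\nu=k-1-h$ and $b=k-a$, so that $0\le b\le\nu$. For $1\le d\le h$, *row $d$* consists of the multiplicities $r_{m,d}$ of $mp+d$ $(m\ge0)$ and $l_{m,d}$ of $mp-d$ $(m\ge1)$. They lie in $\{0,1\}$. For $0\le d\le h$ define
$$X_m(d)=N[mp-d,mp+d]-d\quad(m\ge1),$$
$$G_m(d)=k-1-d-N\big(mp+d,(m+1)p-d\big)\quad(m\ge0).$$
Then $X_m(0)=f_m$, $G_m(h)=\nu-\psi_m$, and
$$X_m(d)-X_m(d-1)=l_{m,d}+r_{m,d}-1,\qquad G_m(d)-G_m(d-1)=r_{m,d}+l_{m+1,d}-1.\tag{5}$$

A *$d$-layer* is a pair $(u,g)$ of integer sequences indexed by $m\ge0$, with $u_0=0$, $g_0=b$ and all $u_m\ge0$, such that

- **(L1)** $X_m(d)\le u_m+g_m$ for $m\ge1$;
- **(L2)** $u_m+u_{m+1}+\max(g_m,g_{m+1})\le G_m(d)$ for $m\ge0$.

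Every $d$-layer satisfies
$$X_m(d)+u_{m+1}\le G_m(d),\qquad u_{m-1}+X_m(d)\le G_{m-1}(d)\qquad(m\ge1).\tag{6}$$

Write $(u,g)\preceq(u',g')$ if $u_m\le u'_m$ and $g_m\ge g'_m$ for all $m$. A *certificate* is a chain $\Lambda_h\preceq\dots\preceq\Lambda_1\preceq\Lambda_0$ in which $\Lambda_d$ is a $d$-layer and $\Lambda_0$ has $(u_m,g_m)=(f_m,0)$ for $m\ge1$.

**Lemma 4.** *A $p$-strict partition is admissible if and only if it has a certificate.*

*Proof.* A colouring amounts to a choice of integers $f_m=u_m(0)\ge\dots\ge u_m(h)\ge0$, where $u_m(d)$ counts the copies of $mp$ of colour greater than $d$. With $u_0(d)=0$ we have
$$I_m(i)-i=X_m(i)-u_m(i),\qquad k-1-j-O_m(j)=G_m(j)-u_m(j)-u_{m+1}(j).$$
If (2) holds, then $g_m(d)=\max_{i\le d}(I_m(i)-i)$ completes a certificate. Conversely, a certificate has $I_m(i)-i\le g_m(i)\le g_m(j)$ for $i\le j$, so (L2) gives (2). ∎

We now define canonical pairs $\Gamma_h\preceq\dots\preceq\Gamma_1$, all with $(u_0,g_0)=(0,b)$. For $m\ge1$, the pair $\Gamma_h$ has
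$$u_m=0,\qquad g_m=\nu-\max(\psi_{m-1},\psi_m).$$
If $\Gamma_{d+1}=(u,g)$, then $\Gamma_d=(u^*,g^*)$ is given for $m\ge1$ by
$$u^*_m=\max\{u_m,\ X_m(d)-g_m\},$$
$$g^*_m=\min\{g_m,\ G_{m-1}(d)-u^*_{m-1}-u^*_m,\ G_m(d)-u^*_m-u^*_{m+1}\}.$$
Thus $\Gamma_d$ depends only on the numbers $X_m(j),G_m(j)$ with $j\ge d$.

**Lemma 5.** *If $(\Lambda_d)$ is a certificate, then $\Gamma_d$ is a $d$-layer and $\Gamma_d\preceq\Lambda_d$ for $1\le d\le h$. Hence $\pi$ is admissible if and only if $\Gamma_h,\dots,\Gamma_1,\Lambda_0$ is a certificate.*

*Proof.* For $d=h$ this follows from (6) and (L2). Let $d<h$. By induction, $\Gamma_{d+1}=(u,g)\preceq\Lambda_d=(u',g')$. Since $u'_m\ge X_m(d)-g'_m\ge X_m(d)-g_m$, we get $u^*\le u'$. Then (L2) for $\Lambda_d$ gives $g^*\ge g'$.

Condition (L2) for $\Gamma_d$ holds by construction, except for $u_1^*+b\le G_0(d)$, which follows from $u_1^*\le u_1'$. Finally,
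$$u^*_m+g^*_m=\min\{u^*_m+g_m,\ G_{m-1}(d)-u^*_{m-1},\ G_m(d)-u^*_{m+1}\}\ge X_m(d),$$
by the definition of $u^*$ and by (6) for $\Lambda_d$. ∎

### Proof of Theorem 1(b)

Condition (B1) says that any $p$ consecutive integers contain at most $k-1$ parts, and so does each interval $[mp,(m+1)p]$. Hence (B1) and (B2) are equivalent to the following, for all $m\ge1$ and $0\le d\le h$:
$$\begin{gathered}X_m(d)\le\min\{G_{m-1}(d),G_m(d)\},\qquad b\le G_0(d),\\ f_m+f_{m+1}\le G_m(0),\qquad b+f_1\le G_0(0).\end{gathered}\tag{7}$$
A certificate implies (7), so $\mathcal B^0\subseteq\mathcal B$.

Now let $\pi\in\mathcal B$. By (5) and the second line of (7),
$$X_m(d)+X_{m+1}(d)\le G_m(d)+d,\qquad b+X_1(d)\le G_0(d)+d.\tag{8}$$
Suppose $k\ge\lambda$. Then $G_m(d)\ge k-1-d-(\lambda-2d)\ge d-1$. For $m\ge1$ put
$$u_m(d)=\max\{0,X_m(d)-d\},\qquad g_m(d)=\max_{i\le d}\min\{X_m(i),i\}.$$
These pairs form a chain ending at $\Lambda_0$, and they satisfy (L1). Also $g_m(d)\le d$ and $g_m(d)\le\max\{d-1,X_m(d)\}$.

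Consider (L2) for $m\ge1$. If $u_m$ and $u_{m+1}$ are both positive, it follows from (8). If exactly one is positive, it follows from (7). If neither is positive, it follows from (7) and $G_m(d)\ge d-1$. The last two arguments also give $u_1+g_1\le G_0(d)$, while $u_1+b\le G_0(d)$ follows from (7) and (8). So $\pi\in\mathcal B^0$. ∎

### Proof of Theorem 1(c)

Deleting parts preserves (2).

By induction, the $m$th entries of $\Gamma_d$ depend only on the parts within distance $(h-d+\frac12)p$ of $mp$. So each inequality in the test of Lemma 5 depends only on the parts in an interval of length $2hp$. A minimal inadmissible $p$-strict partition therefore lies in such an interval. Its multiplicities are at most $k$. Hence only finitely many minimal inadmissible partitions have a part $\le p$.

Let $\pi+p$ be obtained by adding $p$ to every part of $\pi$. It has $O_0(j)=0$ and $I_1(i)\le i$, with equality for $i=0$. So (2) shows that $\pi+p\in\mathcal B^0_{\lambda,k,a}$ if and only if $\pi\in\mathcal B^0_{\lambda,k,k}$. The remaining minimal inadmissible partitions are therefore the translates of the finite list for $a=k$. ∎

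## 3. The involutions

Put $e(\pi)=\big(|\pi|-\sum_i i\,c_i\big)/p$. A part $mp$ or $mp\pm i$ with $1\le i\le h$ contributes $m$ to $e$. A part $(m+\frac12)p$ contributes $m+\frac12$.

**Proposition 6.** *There are involutions $\sigma_0,\dots,\sigma_h$ of $\mathcal B^0$ with the following effects:*
$$\sigma_0:\ c_1\mapsto1-c_1;\qquad\sigma_d:\ c_d\leftrightarrow c_{d+1}\quad(0<d<h);\qquad\sigma_h:\ (c_h,e)\mapsto(-c_h,\,e+c_h).$$
*In each case the other statistics among $e,c_1,\dots,c_h,\psi$ are unchanged. The involutions $\sigma_1,\dots,\sigma_h$ also preserve $\ell$.*

We use the Lascoux–Schützenberger involution $\theta$ on finite binary words. Repeatedly pair a $1$ with a $0$ that immediately follows it, ignoring letters already paired. The unpaired letters form a word $0^s1^t$, and $\theta$ replaces it by $0^t1^s$. The pairing does not change. So $\theta$ is an involution, it exchanges the numbers of $0$s and $1$s, and it preserves the positions of the *descents*, meaning the adjacent pairs $10$.

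In each of the three constructions, fix $\pi\in\mathcal B^0$ and a certificate $(\Lambda_j)$. The resulting map will not depend on the certificate.

### 3.1. The involution $\sigma_d$ for $0<d<h$

We alter rows $d$ and $d+1$, keeping all the sums $r_{m,d}+r_{m,d+1}$ and $l_{m,d}+l_{m,d+1}$ fixed. This fixes $X_m(j)$ and $G_m(j)$ for $j\ne d$, and hence it fixes $\Gamma_{d+1}$.

Encode such an alteration by the binary word
$$y=R_0L_1R_1L_2R_2\cdots,\qquad R_m=r_{m,d+1},\quad L_m=1-l_{m,d+1}.$$
We call $m$ the *site* of $L_m$ and $R_m$. A letter is *active* if the corresponding sum is $1$. The finitely many active letters can be chosen freely, and the other letters are fixed. Let $Y$ be the resulting set of words.

Write $\Gamma_{d+1}=(u,g)$ and $\Lambda_{d-1}=(u+\alpha,g-\beta)$. Here $\alpha_m,\beta_m\ge0$ and $\alpha_0=\beta_0=0$. Let $S\subseteq Y$ consist of the words for which some $d$-layer lies between these two layers. The word of $\pi$ lies in $S$, and every word in $S$ gives an admissible partition.

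**Step 1: a description of $S$.** The following numbers are nonnegative, because $\Gamma_{d+1}$ is a layer:
$$\begin{aligned}s_m&=u_m+g_m-X_m(d+1),\\ \rho_m&=G_m(d+1)-u_m-u_{m+1}-g_m,\\ \rho'_m&=G_m(d+1)-u_m-u_{m+1}-g_{m+1}.\end{aligned}$$
By (5), an intermediate layer $(u+\epsilon,g-\phi)$ is an integer solution of $0\le\epsilon\le\alpha$, $0\le\phi\le\beta$ and
$$\begin{aligned}L_m+\phi_m&\le R_m+\epsilon_m+s_m&&(m\ge1),\\ R_m+\epsilon_m&\le L_{m+1}-\epsilon_{m+1}+\rho_m+\phi_m&&(m\ge0),\\ R_m+\epsilon_m&\le L_{m+1}-\epsilon_{m+1}+\rho'_m+\phi_{m+1}&&(m\ge0).\end{aligned}\tag{9}$$
We regard the bounds on $\epsilon$ and $\phi$ as part of the system (9).

Call a site $m$ *tight* if $m\ge1$ and $s_m=0$. At a tight site put $\tilde L_m=\min(L_m,R_m)$ and $\tilde R_m=\max(L_m,R_m)$. At other sites put $\tilde L_m=L_m$ and $\tilde R_m=R_m$. We claim that $S$ is defined by the conditions

- (i) $L_m\le R_m$, if $m$ is tight and $\alpha_m=0$;
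- (ii) $\tilde R_m\le\tilde L_{m+1}$, if $\rho_m=\beta_m=0$ or $\rho'_m=\beta_{m+1}=0$;
- (iii) $L_m\le\tilde L_{m+1}$, if $m$ is tight and $\rho_m=0$;
- (iv) $\tilde R_m\le R_{m+1}$, if $m+1$ is tight and $\rho'_m=0$.

Let $(y,\epsilon,\phi)$ be any real solution of (9). The first line gives (i). It also gives $\tilde R_m\le R_m+\epsilon_m$ and $L_m-\epsilon_m\le\tilde L_m$. The last two lines give (ii). Combining the first two lines gives (iii), and combining the third line with the first line at $m+1$ gives (iv). In fact (ii)–(iv) hold in a *strong form*, with $\tilde R_m$ replaced by $R_m+\epsilon_m$ and $\tilde L_{m+1}$ replaced by $L_{m+1}-\epsilon_{m+1}$.

Conversely, let $y\in Y$ satisfy (i)–(iv). Put $\epsilon_m=1$ if $m$ is tight and $L_m>R_m$, and $\epsilon_m=0$ otherwise. Then $R_m+\epsilon_m=\tilde R_m$ and $L_m-\epsilon_m=\tilde L_m$. Call a site $m\ge1$ *pressed* if
$$\big(\rho_m=0\text{ and }\tilde R_m>\tilde L_{m+1}\big)\quad\text{or}\quad\big(\rho'_{m-1}=0\text{ and }\tilde R_{m-1}>\tilde L_m\big).$$
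Put $\phi_m=1$ at pressed sites and $\phi_m=0$ elsewhere.

Conditions (i) and (ii) give the bounds on $\epsilon,\phi$ and the last two lines of (9). The first line is clear at an unpressed site. At a pressed site that is not tight, we have $R_m=1$ or $L_m=0$, and $s_m\ge1$. At a pressed tight site, (iii) or (iv) forces $(L_m,R_m)=(0,1)$. In both cases the first line holds, and the claim is proved.

**Step 2: a change of coordinates.** Call a site *critical* if it is tight and both its letters are active. Let $\tau:Y\to Y$ exchange $L_m$ and $R_m$ at every pressed critical site. This changes no $\tilde L_m$ or $\tilde R_m$. So it preserves the set of pressed sites, and it is an involution. It does not depend on $\Lambda_{d-1}$.

Obtain (iii′) from (iii) by replacing the left side by $R_m$ when $m$ is critical. Obtain (iv′) from (iv) by replacing the right side by $L_{m+1}$ when $m+1$ is critical. Then $\tau(S)$ is defined by (i), (ii), (iii′) and (iv′), for the following reasons.

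Condition (ii) is invariant under $\tau$. At an unpressed critical site, the primed and unprimed conditions both hold. At a pressed critical site, $\tau$ exchanges them. Moreover, at a pressed critical site (ii) gives $\beta_m\ge1$, while (L1) for $\Lambda_{d-1}$ reads $\alpha_m\ge\beta_m$. So (i) imposes no condition there.

**Step 3: $\tau(S)$ is defined by forbidding certain descents in the subword of active letters.** Let $\bar y$ be the real word with the value $\frac12$ at active letters and the fixed value at other letters. Since $\Gamma_{d+1}$ is a layer, $(0,0,0)$ solves (9). Since $\Lambda_{d-1}$ is a layer, $(2\bar y,\alpha,\beta)$ solves (9). Hence so does the midpoint $(\bar y,\alpha/2,\beta/2)$.

Expanding the maxima and minima turns (i), (ii), (iii′) and (iv′) into a list of inequalities $Z\le Z'$, where the letter $Z$ precedes the letter $Z'$. All of them hold at $\bar y$, by Step 1 and because $\bar L_m=\bar R_m$ at critical sites.

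An inequality of this form that holds at $\bar y$ and involves an inactive letter holds on all of $Y$, so we may discard it. An inequality between consecutive active letters forbids a descent. Two types remain.

- The first is $L_m\le Z'$, where $Z'$ is at site $m+1$ and $L_m,R_m,Z'$ are all active. Then $m$ is tight, hence critical. So the inequality comes from expanding $\tilde R_m$ in (ii) or (iv′). The strong form of (ii) or (iv) at the midpoint gives $\frac12+\alpha_m/2\le\frac12$, so $\alpha_m=0$. The list therefore contains $L_m\le R_m$ and $R_m\le Z'$.
- The second is $Z\le R_{m+1}$, where $Z$ is at site $m$ and $Z,L_{m+1},R_{m+1}$ are all active. Then $m+1$ is critical, and the inequality comes from expanding $\tilde L_{m+1}$ in (ii) or (iii′). The strong form gives $\frac12\le\frac12-\alpha_{m+1}/2$. The list therefore contains $Z\le L_{m+1}$ and $L_{m+1}\le R_{m+1}$.

In both cases the inequality follows from listed inequalities between closer letters, so it is redundant. This proves Step 3.

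Now define $\sigma_d=\tau\theta\tau$, where $\theta$ acts on the subword of active letters. By Step 3 it preserves $S$, so $\sigma_d\pi$ is admissible. Its definition uses only $Y$, $\Gamma_{d+1}$ and the numbers $X_m(d+1),G_m(d+1)$, none of which it changes. So it is an involution.

The difference $c_{d+1}-c_d$ is the number of active $1$s minus the number of active $0$s, and so it changes sign. The sum $c_d+c_{d+1}$ and the other statistics are unchanged.

### 3.2. The involution $\sigma_h$

Write $r_m=r_{m,h}$, $l_m=l_{m,h}$ and $\Lambda_{h-1}=(u,g)$. We alter the triples $(r_m,\psi_m,l_{m+1})$ for $m\ge0$, keeping each sum $T_m=r_m+\psi_m+l_{m+1}$ fixed. This fixes $X_m(j)$ and $G_m(j)$ for $j<h$.

We have $G_m(h-1)=\nu+1-T_m$. Put $K_m=\nu+1-X_m(h-1)$. By (6), $K_m\ge\max(T_{m-1},T_m)$. The pair $\Gamma_h$ of the altered partition is a layer with $\Gamma_h\preceq\Lambda_{h-1}$ exactly when
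$$l_m+r_m+\max(\psi_{m-1},\psi_m)\le K_m\quad(m\ge1),\tag{10}$$
$$\psi_m+\max(g_m,g_{m+1})\le\nu\quad(m\ge0).\tag{11}$$
These conditions therefore imply admissibility. By Lemma 5, $\pi$ satisfies them.

A triple is determined by $T_m$ and $\xi_m=l_{m+1}-r_m$. The values $\xi_m=-1,0,1$ correspond to $100,010,001$ if $T_m=1$, and to $110,101,011$ if $T_m=2$.

Condition (10) is automatic unless $T_{m-1},T_m\in\{1,2\}$ and $K_m=\max(T_{m-1},T_m)$. In that case, inspection of the triples shows that it says
$$\xi_{m-1}\le\xi_m\ \text{ if }T_{m-1}=T_m,\qquad(\xi_{m-1},\xi_m)\ne(1,-1)\ \text{ if }T_{m-1}\ne T_m.\tag{12}$$

Divide the indices with $T_m\in\{1,2\}$ into *runs*, joining $m-1$ to $m$ when $T_{m-1}=T_m=K_m$. Then $\xi$ is weakly increasing along each run.

Define $\sigma_h$ as follows. Delete the zeros from $\xi$, and apply $\theta$ to the remaining word in the letters $-1<1$. Each run keeps its own segment of this word, and that segment still has no descent. Reinsert the zeros of each run between its $-1$s and its $1$s.

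This is an involution. It preserves (12), because the pattern $(1,-1)$ occurs at the junction of two adjacent runs exactly when both contain a nonzero letter and the shortened word has a descent there. It also preserves $\sum\psi_m$ over each run. In particular, all $\psi_m$ remain $0$ when $p$ is odd.

It remains to check (11). Call $m$ *marked* if $\max(g_m,g_{m+1})=\nu$. Since all $g_m\le\nu$, condition (11) says that $\psi_m=0$ at marked indices.

Let $m$ be a marked index in a run. Then (L2) forces $T_m=1$ and $u_m=u_{m+1}=0$. If $m+1$ is in the same run, then $X_{m+1}(h-1)=\nu$, so (L1) gives $g_{m+1}=\nu$ and $m+1$ is marked. If $m-1$ is in the same run, then $X_m(h-1)=\nu$, so $g_m=\nu$ and $m-1$ is marked. Thus the whole run is marked. Its sum $\sum\psi_m$ is $0$ and remains $0$, so (11) is preserved.

Finally, $c_h=-\sum\xi_m$ changes sign. The $m$th triple contributes $(m+\frac12)T_m+\frac12\xi_m$ to $e$, so $e$ becomes $e+c_h$.

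### 3.3. The involution $\sigma_0$

Write $r_m=r_{m,1}$, $l_m=l_{m,1}$, $X_m=X_m(1)$, $G_m=G_m(1)$, and put $X_0=b$. We alter $r_0$ and the triples $(l_m,f_m,r_m)$ for $m\ge1$, keeping the sum of each triple fixed. This fixes $X_m(j)$ and $G_m(j)$ for $j\ge1$, and hence it fixes $\Gamma_h,\dots,\Gamma_1$. The admissible partitions obtained in this way form the *class* of $\pi$.

Write $\Gamma_1=(u,g)$, and put
$$z_1=r_0,\qquad z_{2m}=r_m,\qquad z_{2m+1}=1-l_m\qquad(m\ge1).$$
Then $f_m=X_m+z_{2m+1}-z_{2m}$. By Lemma 5, an alteration is admissible exactly when $u_m\le f_m$ for all $m\ge1$ and the second line of (7) holds. These conditions read
$$z_j-z_{j+1}\le\kappa_j\quad(j\ge1),\qquad\text{where}\quad\kappa_{2m}=X_m-u_m,\quad\kappa_{2m+1}=G_m-X_m-X_{m+1}.$$
Since $\pi$ is a solution, all $\kappa_j\ge-1$. By (6), and by (L2) at $m=0$, we have $\kappa_j+\kappa_{j+1}\ge0$ for all $j$.

Cut the sequence $z$ after each $j$ with $\kappa_j\ge1$. The resulting blocks can be chosen independently, and they are of two kinds.

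- If $\kappa_j=-1$, then $\{j,j+1\}$ is a block with the forced value $01$. Call it *frozen*.
- In any other block all the internal $\kappa_j$ are $0$, so the possible values are the words $0^s1^t$.

For large $m$ we have $X_m=-1$, so $\{2m,2m+1\}$ is frozen. Define $\sigma_0$ by replacing $0^s1^t$ with $0^t1^s$ in each unfrozen block. This is an involution of the class. For large odd $J$,
$$c_1=\tfrac12+\sum_{j\le J}\big(z_j-\tfrac12\big),\qquad\ell=\text{const}+\sum_{j\le J}(-1)^{j+1}\big(z_j-\tfrac12\big),\tag{13}$$
where the constant is the same throughout the class. So $c_1$ becomes $1-c_1$. The statistics $e,\psi,c_2,\dots,c_h$ are constant on the class. This completes the proof of Proposition 6. ∎

Although $\sigma_0$ need not preserve $\ell$, we have the following substitute.

**Lemma 7.** *For each class, $(1+w/x)\sum x^{c_1}w^{\ell}$ is invariant under $x\mapsto1/x$.*

*Proof.* By (13), the sum is $x^{1/2}$ times a power of $w$ times a product of factors, one for each block in $[1,J]$.

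The factor of a frozen block does not involve $x$. In an unfrozen block of even length, the map $0^s1^t\mapsto0^t1^s$ negates $\sum(z_j-\frac12)$ and preserves the alternating sum. So its factor is invariant.

A block of odd length $2t+1$ has the factor
$$V_\pm\cdot(x^t+x^{t-2}+\dots+x^{-t}),\qquad V_\pm=(xw^{\pm1})^{1/2}+(xw^{\pm1})^{-1/2},$$
with sign $+$ if it starts at an odd position and $-$ otherwise. The signs of successive odd blocks alternate. They start with $+$, and they end with $+$ because $J$ is odd.

The substitution $x\mapsto1/x$ exchanges $V_+$ and $V_-$. So the sum is an invariant multiple of $x^{1/2}V_+=w^{-1/2}(1+wx)$. ∎

## 4. Proofs of Theorem 2 and Theorem 1(a)

Define the *defect* of a $p$-strict partition by
$$D=e-\sum_{i=1}^h\binom{c_i}{2}.$$
Since $\binom{1-c}2=\binom c2$ and $\binom{-c}2=\binom c2+c$, every $\sigma_d$ preserves $D$.

**Lemma 8.** *Let $\pi$ be $p$-strict with $c_i>2D$ for all $i$. Then $\pi\in\mathcal B^0$ if and only if $\pi\in\mathcal C$.*

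*Proof.* Let $D_i$ be the contribution of row $i$ to $e$, minus $\binom{c_i}2$. If there are $s$ parts $\equiv i$ and $t$ parts $\equiv-i$, then
$$D_i\ge\binom s2+\binom{t+1}2-\binom{s-t}2=st\ge0.$$
The defect $D$ equals $\sum_i D_i$ plus $1/p$ times the size of the core. So $0\le D_i\le D$, and every core part is at most $Dp$.

Since $s\ge c_i>D$, we get $t=0$. Thus all $l_{m,i}$ vanish. If $r_{m,i}=0$ for some $m\le D$, then $D_i\ge c_i-m>D$, which is impossible. Hence $G_m(0)=\nu-\psi_m$ for $m\le D$.

If $\pi\in\mathcal B^0$, the second line of (7) now gives (3) for $m\le D$. For $m>D$ the left side of (3) is $0$. So $\pi\in\mathcal C$.

Conversely, let $\pi\in\mathcal C$. Since all $l_{m,i}$ vanish, we have $X_m(d)\le f_m$ and $G_m(d)\ge\nu-\psi_m$ for every $d$. So the constant chain $\Lambda_0\preceq\dots\preceq\Lambda_0$ is a certificate. ∎

### The bijection

Let $\gamma=\sigma_0\sigma_1\cdots\sigma_h$, with $\sigma_h$ applied first. It sends $(c_1,\dots,c_h)$ to $(c_h+1,c_1,\dots,c_{h-1})$. So $\gamma^h$ is a permutation of $\mathcal B^0$ that adds $1$ to every $c_i$ and preserves $D$ and $\psi$.

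The standard shift from the combinatorial proof of Jacobi's triple product does the same on $\mathcal C$. Encode row $i$ by the set
$$\{m\ge0:r_{m,i}=1\}\cup\{-m:\ m\ge1,\ l_{m,i}=0\}\subset\mathbb Z .$$
Let $\delta$ add $1$ to every element of each of these $h$ sets, leaving the core alone. This adds $1$ to $c_i$, and it adds $c_i$ to the contribution of row $i$ to $e$. So $\delta$ is a permutation of $\mathcal C$ that preserves $D$ and $\psi$.

Fix $c_1,\dots,c_h$ and $D$, which together determine $|\pi|$. Let $t\ge0$ be the least integer with $c_i+t>2D$ for all $i$. By Lemma 8,
$$\pi\longmapsto\delta^{-t}\gamma^{ht}(\pi)$$
is a bijection from the members of $\mathcal B^0$ with these statistics to the members of $\mathcal C$ with the same statistics. It preserves $\psi$.

For example, in Schur's case $(2,2,2)$ the partition $(3)$ has $c_1=0$, $D=1$ and $t=3$. The map $\gamma$ gives $(3)\mapsto(4)\mapsto(7,1)\mapsto(10,4,1)$, and $\delta^{-3}(10,4,1)=(2,1)$.

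### The statistic $\ell$

Let $F$ and $F_{\mathcal C}$ be the sums of $Q^ev^\psi w^\ell\prod_ix_i^{c_i}$ over $\mathcal B^0$ and $\mathcal C$. They are power series in $w$ whose coefficients are Laurent polynomials in the $x_i$ over $\mathbb Z[v]((Q^{1/2}))$. Put
$$\Theta=\prod_{i=1}^h(-wx_i;Q)_\infty(-wQ/x_i;Q)_\infty .$$
The quotient $F_{\mathcal C}/\Theta$ is the generating function of the cores satisfying (3), so it does not involve the $x_i$.

By Proposition 6, $F$ is invariant under permutations of the $x_i$ and under $x_h\mapsto Q/x_h$. By Lemma 7, $(1+w/x_1)F$ is invariant under $x_1\mapsto1/x_1$. The product $\Theta$ has the same three properties. So $F/\Theta$ is invariant under all these substitutions, and hence under each substitution $x_i\mapsto Qx_i$. A Laurent polynomial with this invariance is constant. Therefore
$$F-F_{\mathcal C}=\Theta\cdot W\qquad\text{for some }W\in\mathbb Z[v][[w,Q^{1/2}]].$$

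Suppose $W\ne0$, and let $Q^D$ be the lowest power of $Q$ in $W$. Choose an integer $t>2D$. The coefficient of $(x_1\cdots x_h)^t$ in $\Theta$ has lowest $Q$-term $w^{ht}Q^{h\binom t2}$. So $F-F_{\mathcal C}$ has a nonzero term with all $c_i=t$ and with defect $D$. This contradicts Lemma 8. Hence $F=F_{\mathcal C}$, and Theorem 2 is proved. ∎

### The product

The conditions (3) are Andrews' conditions for the parameters $(\lambda-2h,\,k-h,\,a-h)$, with the parts rescaled. Here $\lambda-2h\in\{0,1\}$ and $1\le a-h\le k-h$.

If $\lambda$ is even, Gordon's theorem [8] says that the cores satisfying (3) have generating function
$$\frac{(q^P,q^{M-P},q^M;q^M)_\infty}{(q^p;q^p)_\infty}.$$
If $\lambda$ is odd, the Andrews–Göllnitz–Gordon theorem [2] gives the same expression multiplied by $(-q^{p/2};q^p)_\infty$.

The other parts of a member of $\mathcal C$ are distinct and otherwise unrestricted. So $\mathcal C$ has generating function (1), and Theorem 1(a) follows from Theorem 2. ∎

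When $k=h+1$, (3) forces the core to be empty. No identity is then quoted, and the proof of Theorem 1(a) is entirely bijective.

## 5. Explicit forms

### Small parameters

Let $a=k$ and $\pi\in\mathcal B$. By (7), $\Gamma_h$ and $\Lambda_0$ are layers.

If $h=1$, admissibility says only that $\Gamma_1\preceq\Lambda_0$, that is, $\psi_m\le\nu$ for all $m$. For $(3,2,2)$ this is Schur's condition that no part is $\equiv2\pmod4$.

Now let $h=2$. Call $m\ge1$ *forced* if $mp-1$ and $mp+1$ are both parts. Also call both $m$ and $m+1$ forced if $N[mp-1,(m+1)p+1]=k+1$. We claim that $\pi$ is admissible if and only if
$$G_m(1)\ge0\ \text{ and }\ \psi_m\le\nu\ \text{ for all }m,\qquad\max(\psi_{m-1},\psi_m)<\nu\ \text{ for all forced }m.\tag{14}$$

By Lemma 5, admissibility means that there is a $1$-layer with $u_m\le f_m$ and $0\le g_m\le\nu-\max(\psi_{m-1},\psi_m)$ for $m\ge1$. The two ways of being forced say that
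$$X_m(1)=f_m+1\qquad\text{and}\qquad X_m(1)+X_{m+1}(1)=G_m(1)+1,$$
respectively. By (L1) and (L2), they imply $g\ge1$ at the forced sites. So (14) is necessary.

Conversely, assume (14). Put $g_m=1$ at forced sites and $g_m=0$ elsewhere, and let $u_m=\max\{0,X_m(1)\}-g_m$ for $m\ge1$. Forced sites have $X_m(1)\ge1$, using (7) for the second kind. So $0\le u_m\le f_m$, and (L1) holds. Condition (L2) follows from $G_m(1)\ge0$, (7) and (8). This proves the claim.

For $(5,4,4)$ we have $\nu=1$, and (14) is the list in the introduction.

For $(4,3,3)$ and $(5,3,3)$ we have $\nu=0$. Then (14) says that all $\psi_m$ vanish, that $N[mp+2,(m+1)p-2]\le1$, that $mp-1$ and $mp+1$ are not both parts, and that $N[mp-1,(m+1)p+1]\le3$. Given (B1) and the preceding conditions, the last one can fail only through the four parts $mp-1$, $mp$, $(m+1)p$, $(m+1)p+1$. These are exactly the conditions of [5] and [11].

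### Proof of Theorem 3

Take $\lambda=2h$ and $k=a=h+1$. By Euler's theorem, the product (1) is
$$\prod_{p\nmid j}(1+q^j)=\prod_{j\text{ odd}}\frac{1-q^{pj}}{1-q^j}.$$
This counts partitions into odd parts, each occurring fewer than $p$ times.

Since $\nu=0$, every certificate has $g=0$, and hence $u_m(d)\ge U_m(d)$. Also $U_m(0)\ge f_m$ always. So a $p$-strict partition is admissible if and only if it satisfies (4) and $U_m(0)=f_m$ for all $m\ge1$.

We define moves on all $p$-strict partitions satisfying (4). They extend the replacement $(5m,5m)\mapsto(5m+1,5m-1)$ of [7]. Note that (4) at $d=h$ gives $X_m(h)\le0$.

Suppose $f_m\ge2$. Let $i-1$ be the last $d$ with $X_m(d)=U_m(0)$. Then $i\le h$, and by (5) neither $mp-i$ nor $mp+i$ is a part. *Split* two copies of $mp$ into these two parts.

For $d<i$, this lowers $X_m(d)$ by $2$, lowers $U_m(d)$ by $1$, and lowers each of $G_{m-1}(d)$ and $G_m(d)$ by $1$. For $d\ge i$ it changes none of these numbers. So it preserves (4) and the size. Afterwards $U_m(0)>f_m$, and $i$ is the first $d$ at which $X_m(d)$ is maximal.

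Conversely, suppose $U_m(0)>f_m$. Let $i$ be the first $d$ at which $X_m(d)$ is maximal. Then $i\ge1$, and both $mp-i$ and $mp+i$ are parts. *Merging* them into two copies of $mp$ reverses the changes above, so it preserves (4). Afterwards $i-1$ is the last $d$ at which $X_m(d)$ is maximal. So merging is inverse to splitting.

Moves at different $m$ are independent. Splitting as long as possible is therefore a size-preserving bijection from the partitions where no merge is possible to those where no split is possible. The former are the admissible partitions, and the latter are the partitions into distinct parts satisfying (4). Theorem 3 now follows from Theorem 1(a). ∎

## References

1. Y. Alamoudi, *A bijective proof of Andrews' refinement of the Alladi–Schur theorem*, arXiv:2410.15630.
2. G. E. Andrews, *A generalization of the Göllnitz–Gordon partition theorems*, Proc. Amer. Math. Soc. 18 (1967), 945–952.
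3. G. E. Andrews, *A generalization of the classical partition theorems*, Trans. Amer. Math. Soc. 145 (1969), 205–221.
4. G. E. Andrews, *On the general Rogers–Ramanujan theorem*, Mem. Amer. Math. Soc. 152 (1974).
5. G. E. Andrews, C. Bessenrodt and J. B. Olsson, *Partition identities and labels for some modular characters*, Trans. Amer. Math. Soc. 344 (1994), 597–615.
6. E. A. Bender and D. E. Knuth, *Enumeration of plane partitions*, J. Combin. Theory Ser. A 13 (1972), 40–54.
7. C. Bessenrodt, A. O. Morris and J. B. Olsson, *Decomposition matrices for spin characters of symmetric groups at characteristic 3*, J. Algebra 164 (1994), 146–172.
8. B. Gordon, *A combinatorial generalization of the Rogers–Ramanujan identities*, Amer. J. Math. 83 (1961), 393–399.
9. S. Kim, *Bressoud's conjecture*, Adv. Math. 325 (2018), 770–813.
10. A. Lascoux and M.-P. Schützenberger, *Le monoïde plaxique*, Quad. Ricerca Sci. 109 (1981), 129–156.
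11. Padmavathamma, B. M. Chandrashekara, R. Raghavendra and C. Krattenthaler, *Analytic proof of the partition identity $A_{5,3,3}(n)=B^0_{5,3,3}(n)$*, arXiv:math/0403121.
12. S. Tsuchioka and M. Watanabe, *Schur partition theorems via perfect crystal*, arXiv:1609.01905.
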